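\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fluctuation-dissipation relations:\\ what they contain and what they miss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized fluctuation-dissipation relations (FDR) of Bochkov and
Kuzovlev are necessary conditions on the statistics of a reversible
Hamiltonian system driven out of equilibrium. We find conditions that are
necessary and sufficient. They apply to arbitrary nonlinear and
non-Markovian statistics, sampled at finitely many times under finitely many
values of the forces. It follows that the FDR and causality contain every
universal analytic equality between averages, and that at constant force
they contain every universal inequality too. Under switched forces they are
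incomplete. The simplest missing law is a quadrilateral inequality for the
dissipation in four processes, and further laws appear with each additional
time step.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fluctuation theorems are usually derived in one direction, from mechanics to
statistics. This paper concerns the opposite direction: which statistics can
come from mechanics? An example shows that the known theorems do not settle
the question.

\subsection{On an experiment with four protocols}

Take a rotator in a thermostat, initially at equilibrium. During each of two
successive time intervals apply one of two torques, $x$ or $y$, and measure
the absorbed energy. Suppose that the protocols $xx$, $xy$ and $yx$ never
leave any energy in the system. Can $yy$ be strongly irreversible?

The fluctuation theorems allow this, even if they are imposed on whole
trajectories, at all times, and together with causality (p.\ref{s:ex}).
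Mechanics forbids it (p.\ref{s:quad}).

\subsection{On the generalized relations and their completeness}

The central formula of Bochkov and Kuzovlev \cite{bk77,bk81,bk13} is
\begin{equation}\label{bk}
P(\Pi_+)\,e^{-\Delta S(\Pi_+)}=P(\Pi_-).
\end{equation}
Here $\Pi_\pm$ are a process and its time reverse, and $\Delta S$ is the
entropy increment. The main thesis of \cite{bk13} is that these FDR contain
the later relations, including those of Jarzynski \cite{jar} and Crooks
\cite{cr}. That paper also concludes that respecting the FDR keeps a
stochastic model in qualitative agreement with rigorous statistical
mechanics.

We strengthen the first statement from the known equalities to all
equalities of a wide class. We show that the second fails for driven models
with memory, and we find exactly what must be added to \eqref{bk}.

The addition is a ``branched'' form of the FDR. It refers to the responses of
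one microstate to all protocols at once. Theorem \ref{t1} says that a model is
a limit of Hamiltonian systems if and only if it extends to a solution of the
branched FDR. Its consequences (Theorems \ref{t2}--\ref{t4}) are summarized in
a table, where a check mark means that \eqref{bk} and causality are complete:
\[
\begin{array}{lcc}
 & \text{equalities} & \text{inequalities}\\
\text{constant force} & \checkmark & \checkmark\\
\text{switched forces, Markovian model} & \checkmark & \checkmark\\
\text{switched forces, model with memory} & \checkmark & -
\end{array}
\]

\subsection{On history of the question}

The forward direction is surveyed in \cite{cjps}. Stratonovich \cite{str} and
Barbier and Gaspard \cite{bg} determined which response coefficients the FDR
leave free. That does not decide whether mechanics restricts them further.

The closest converse results known to us are two. Sandberg, Delvenne and Doyle
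\cite{sdd} characterized the \emph{linear} systems that can be approximated by
lossless ones. Alhambra, Masanes, Oppenheim and Perry \cite{amop}
characterized the joint statistics of work and state in a \emph{single}
thermal operation, with a map chosen for that operation. Here one reversible
Hamiltonian must reproduce the nonlinear multi-time statistics of all
protocols together. The new restrictions come from this requirement. We borrow
from \cite{amop} the use of permutations of levels with exponentially growing
multiplicities.

Several other ideas are adapted from elsewhere. Leifer and Pusey \cite{lp}
showed that time symmetry without retrocausality gives timelike Bell
inequalities. Temporal Bell and Leggett--Garg inequalities were connected with
quantum work in \cite{ved,ma}. Joint distributions of the outcomes of
alternative experiments are Fine's criterion for Bell locality \cite{fine}, and
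signed distributions of this kind exist for all non-signalling correlations
\cite{ab,as}. The branched FDR are a thermally weighted analogue of involution
invariance of random trees \cite{al}, and our pairing of cells follows the
constructions of graphs with prescribed neighbourhoods \cite{elek,bc}. None of
these results is needed as an input to the proofs.

\section{Statistical inequalities for non-equilibrium processes}

\subsection{Hamiltonians, records, and two types of models}

Temperature and the time step are set to unity. A \emph{Hamiltonian system}
has the bilinear Hamiltonian
\[
H(\Gamma,x)=H_0(\Gamma)-x\cdot Q(\Gamma),\qquad x\in\mathbb R^m,
\]
with complete flows. Any thermostat is included in $\Gamma=(q,p)$. Both $H_0$
and $Q$ are even under $\Theta(q,p)=(q,-p)$. The initial density is
$D\propto e^{-H_0}$. We observe the increments of $Q$, so $Q$ may be
multivalued, like the angle of a rotator. We also observe a vector
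$V(\Gamma)$, possibly absent, with $V(\Theta\Gamma)=\eps V(\Gamma)$, where
$\eps$ is a diagonal matrix of signs.

Fix a finite set $X$ of force values and a horizon $n\ge1$. A \emph{protocol}
is a sequence $w=x_1\dots x_l$ in $X$ with $0\le l\le n$. One step yields a
\emph{letter} $a=(x,v,d,v')$, which consists of the force, the initial reading
of $V$, the increment of $Q$, and the final reading. Its reverse and its
absorbed energy are
\[
\wt a=(x,\eps v',-d,\eps v),\qquad E(a)=x\cdot d .
\]
In a Hamiltonian system $E(a)$ is the increment of $H_0$. A \emph{record}
$u=a_1\dots a_l$ is a sequence of letters with matching readings. We put
$\wt u=\wt a_l\dots\wt a_1$ and $E(u)=\sum E(a_j)$. A record of length zero is
a reading $v$, with $\wt v=\eps v$ and $E=0$.

For closed systems one may wish to observe $Q$ itself. Then $Q$ is taken as
part of $V$, and only letters with $d=Q(v')-Q(v)$ are allowed. We speak of
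\emph{closed records}. All theorems cover both variants.

A \emph{model} $P$ assigns a probability law $P_w$ of the record to every
protocol. It is \emph{admissible} if it obeys causality and the FDR:
\begin{gather}
\text{deleting the last letter turns } P_{wx}\text{ into }P_w,\tag{C}\\
P(du)\,e^{-E(u)}=P(d\wt u).\tag{F}
\end{gather}
It is \emph{mechanical} if some sequence of Hamiltonian systems has laws
converging weakly to $P_w$ for every $w$. Limits are allowed because even the
Ohmic thermostat is an idealization of this kind.

\subsection{The Liouville theorem and the quadrilateral inequality}
\label{s:quad}

In this paragraph and the next, the Hamiltonian and the time dependence of its
parameters are arbitrary. Let a process $\alpha\beta$ consist of a first stage
$\alpha$ and a second stage $\beta$. Put
\[
\Delta S=\ln\frac{D_{\rm in}(\Gamma_{\rm in})}{D_{\rm fin}(\Gamma_{\rm fin})},
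\]
where $D_{\rm in}$ is the initial density and $D_{\rm fin}$ a reference
density, both positive. The choice $D_{\rm in}=D_{\rm fin}=D$ gives
$\Delta S=E$. Canonical densities at the initial and final parameters give the
Jarzynski--Crooks quantity $W-\Delta F$.

Transport $D_{\rm in}$ forward along $\alpha$ to the junction of the stages,
and call the result $\rho_\alpha$. Transport $D_{\rm fin}$ backward along
$\beta$, and call the result $\sigma_\beta$. By the Liouville theorem both are
normalized, and
\begin{equation}\label{kpv}
\Delta S=\ln[\rho_\alpha(\Gamma)/\sigma_\beta(\Gamma)],
\end{equation}
where the junction state $\Gamma$ has density $\rho_\alpha$. This is the
representation of Kawai, Parrondo and Van den Broeck \cite{kpv}. Hence the
measurable degree of irreversibility
\[
\mathcal I(\alpha\beta)=
\big\langle\max(0,1-e^{-\Delta S})\big\rangle_{\alpha\beta}
=\tfrac12\int|\rho_\alpha-\sigma_\beta|\,d\Gamma
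\]
is a distance between two densities. The first does not depend on $\beta$, and
the second does not depend on $\alpha$. The chain
$\rho_\alpha,\sigma_{\beta'},\rho_{\alpha'},\sigma_\beta$ therefore gives
\begin{equation}\label{quad}
\mathcal I(\alpha\beta)\le \mathcal I(\alpha\beta')
+\mathcal I(\alpha'\beta')+\mathcal I(\alpha'\beta).
\end{equation}
The system need not be near equilibrium at the junction, and only the total
$\Delta S$ of each process is measured. Since $\mathcal I$ is the average of a
bounded continuous function, \eqref{quad} holds for all mechanical models.

\subsection{A bound on mean dissipation}

For positive probability densities $f,g$ put
\[
m(f,g)=\sup_{r>0}\frac{1}{r(r+1)}\ln\int f^{1+r}g^{-r}\,d\Gamma .
\]
The square root of $m$ obeys the triangle inequality, as is known in the
theory of differential privacy \cite{bs}. To check it, let $m_1=m(f,g)$ and
$m_2=m(g,h)$. Insert a suitable power of $g$ and use H\"older's inequality
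with exponents $1+t$ and $1+1/t$. This gives
\[
\ln\int f^{1+r}h^{-r}\,d\Gamma
\le r(r+1)(m_1+m_2)+m_1(1+r)^2t+m_2r^2/t .
\]
The infimum over $t>0$ is $r(r+1)(\sqrt{m_1}+\sqrt{m_2})^2$, as required.

By \eqref{kpv} and Jensen's inequality,
$m(\rho_\alpha,\sigma_\beta)\ge\langle\Delta S\rangle_{\alpha\beta}$. If
$\Delta S$ is Gaussian, then $\langle e^{-\Delta S}\rangle=1$ makes its
variance twice its mean. In that case
$m(\rho_\alpha,\sigma_\beta)=m(\sigma_\beta,\rho_\alpha)
=\langle\Delta S\rangle_{\alpha\beta}$. The same chain of four densities now
yields
\begin{equation}\label{mean}
\sqrt{\langle\Delta S\rangle_{\alpha\beta}}\le
\sqrt{\langle\Delta S\rangle_{\alpha\beta'}}+
\sqrt{\langle\Delta S\rangle_{\alpha'\beta'}}+
\sqrt{\langle\Delta S\rangle_{\alpha'\beta}}
\end{equation}
whenever the three processes on the right have Gaussian $\Delta S$. The
process on the left is unrestricted.

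The bound is sharp. For $H=(p^2+q^2)/2-xq$ the four densities are shifted
copies of $D$, with centres that can be placed anywhere by choice of the
forces. The mean of $\Delta S$ is half the squared distance between centres.
Four centres in order on a line give equality.

\subsection{An admissible model that is not mechanical}\label{s:ex}

Let $X=\{x,y\}$ consist of two nonzero torques. Let each step absorb
$E_j=x_jd_j=\pm E_*$, with $E_*>0$, according to the following rule. A
\emph{fresh} step has probabilities $p_\pm=1/(1+e^{\mp E_*})$, independently
of the past. The first step is fresh, and so is step $j$ if $x_{j-1}=x_j=y$.
Any other step has $E_j=-E_{j-1}$.

This model is causal and is defined for all times. To check (F), cut the
protocol between each pair of adjacent $y$'s. The blocks are independent, the
signs alternate in each, and the cuts are compatible with reversal. An even
block has $E=0$, and its reverse starts with the same sign. An odd block has
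$E$ equal to its first term, and its reverse starts with the opposite sign. In
both cases the ratio of the probabilities is $e^{E}$.

The protocols $xx$, $xy$, $yx$ have $E\equiv0$, whereas
\[
\mathcal I(yy)=p_+^2-p_-^2=\tanh(E_*/2).
\]
So both \eqref{quad} and \eqref{mean} fail. For large $E_*$ the violation of
\eqref{quad} approaches its largest conceivable value, $1$. Every Hamiltonian
system differs from this model by at least $\frac14\tanh(E_*/2)$, in total
variation, in one of the four energy distributions.

\section{Time reversibility and the complete set of FDR}

\subsection{Trees of responses}

A microstate determines the response to every protocol, including those that
are not applied. We collect these responses in a tree.

A tree of depth $0$ is a reading. A tree $B$ of depth $l$ consists of a root
reading $v$ and, for each $x\in X$, two further objects: a letter $a_x(B)$ with
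force $x$ starting at $v$, and a tree $B^x$ of depth $l-1$ rooted at the final
reading of that letter. We write $B_w$ for the record along the branch $w$, and
$B^-$ for $B$ without its last generation.

Consider pairs $(A,B)$ of trees of depth $n$ with roots $\eps v$ and $v$. The
\emph{$x$-section} of a pair is the triple
\[
\lambda_x(A,B)=(A^-,\,a_x(B),\,B^x).
\]
The reverse of a section $\lambda=(A',a,B')$ is $\wt\lambda=(B',\wt a,A')$. If
$M$ is a law of pairs, $M_x$ denotes the law of the $x$-section. We say that
$M$ \emph{extends} a model $P$ if $B_w$ has law $P_w$ for every $w$.

\subsection{Branched FDR}

In a Hamiltonian system let $B$ be the tree of $\Gamma$ and $A$ the tree of
$\Theta\Gamma$. Since $\Theta$ preserves $D\,d\Gamma$,
\begin{equation}\tag{B1}
M(dA,dB)=M(dB,dA).
\end{equation}
Let $\Phi_x$ be the unit-time flow. By reversibility, $J_x=\Theta\Phi_x$ is a
volume-preserving involution. For $\Gamma'=J_x\Gamma$ we have
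$\Theta\Gamma'=\Phi_x\Gamma$ and $\Phi_x\Gamma'=\Theta\Gamma$. Hence the
$x$-section of $\Gamma'$ is the reverse of that of $\Gamma$. Also
$D(\Gamma')=D(\Gamma)e^{-E(a)}$. Changing variables from $\Gamma$ to $\Gamma'$
gives
\begin{equation}\tag{B2}
M_x(d\lambda)\,e^{-E(a)}=M_x(d\wt\lambda),\qquad x\in X .
\end{equation}
We call (B1) and (B2) the \emph{branched FDR}.

They survive weak limits. If all the laws $P_w$ converge, then the laws $M$
are tight: each coordinate of $B$ belongs to a branch, and $A$ has the law of
$B$. Any limit point extends the limit model and satisfies (B1). It satisfies
(B2), as one sees by testing against continuous functions of compact support.

The branched FDR contain the ordinary ones. Together, (B1) and (B2) say that
\[
\big\langle f(A^-,a_x(B),B^x)\,e^{-E(a_x(B))}\big\rangle
=\big\langle f(A^x,\wt{a_x(A)},B^-)\big\rangle .
\]
By induction on $j$, for $w=x_1\dots x_l$,
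\begin{equation}\label{cut}
\wt{A_{x_j\dots x_1}}\,B_{x_{j+1}\dots x_l}
\quad\text{has law}\quad P_w(du)\,e^{-E(a_1\dots a_j)} .
\end{equation}
The case $j=l$, with (B1), is (F), and (C) is automatic.

Our main result is that nothing else follows from mechanics.

\begin{theorem}\label{t1}
A model is mechanical if and only if it has an extension satisfying
{\rm(B1)} and {\rm(B2)}. The approximating systems can be chosen smooth, with
two degrees of freedom and bounded $Q$ and $V$.

If the model uses finitely many letters, the approximation holds in total
variation, and simultaneously for the averages of any finite collection of
continuous functions of the records.
\end{theorem}

Necessity has just been proved. Sufficiency is proved in the next paragraph.

For a given finite set of letters, the conditions of Theorem \ref{t1} are
finitely many linear equations for a non-negative vector $M$. So the
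mechanical models form a polytope, and membership in it is a problem of linear
programming. Trees of depth $n$ decide the question exactly at horizon $n$.

\subsection{From branched relations back to dynamics}

We first build a discrete dynamics. A \emph{cell system} is a finite set of
cells $c$ with the following data:
\begin{itemize}
\item an involution $\theta$;
\item functions $h(c)$ and $Q(c)$ invariant under $\theta$, and a function
$v(c)$ with $v(\theta c)=\eps v(c)$;
\item for each $x\in X$, an involution $J_x$ preserving $h-x\cdot Q$.
\end{itemize}
The initial probabilities are proportional to $e^{-h(c)}$. One step under the
force $x$ is the permutation $T_x=\theta J_x$. Records are formed from $v$ and
the increments of $Q$.

\begin{lemma}
For every cell system there are smooth Hamiltonian systems with two degrees of
freedom, and with uniformly bounded $Q$ and $V$, whose laws converge to those
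of the cell system in total variation.
\end{lemma}

The Lemma is proved in p.\ref{s:ham}. It remains to approximate a solution $M$
of (B1), (B2) by cell systems. We use four parameters $d_*,\eta,N,N_1$, and
put $\kappa=2\max_{x\in X}\|x\|_1$.

\emph{Rounding.} Round all readings and increments toward zero to multiples of
$\eta<1/2$. This commutes with reversal and changes each $E(a)$ by at most
$\kappa\eta$. The rounded law $M^\eta$ has countable support and satisfies
(B1). By (B2), for each rounded section,
\begin{equation}\label{approx}
M^\eta_x(\wt\lambda)\,e^{E(a)}\ge e^{-\kappa\eta}M^\eta_x(\lambda).
\end{equation}

\emph{Cells.} Call a rounded letter \emph{small} if $\|d\|_\infty\le d_*$. The
vectors $g(a)=(E(a),d)$ of small letters form a finite set. They generate a
subgroup of $\mathbb R^{1+m}$ isomorphic to some $\mathbb Z^r$. Let $G_N$ be
the box $\{-N,\dots,N\}^r$ in this group.

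For each pair $(A,B)$ and each \emph{level} $g=(h,Q)\in G_N$, create
\[
\lfloor N_1\,M^\eta(A,B)\,e^{h}\rfloor
\]
cells. Give them these values of $h$ and $Q$, and let $v$ be the root of $B$.
The total number of cells is finite. By (B1) we can let $\theta$ exchange the
cells of $(A,B,g)$ with those of $(B,A,g)$; it is the identity if $A=B$. As
$N_1\to\infty$, the initial law of $(A,B,g)$ converges in total variation to
$M^\eta(A,B)/|G_N|$, by dominated convergence.

\emph{Pairing.} Fix $x$. Let the class $[\lambda,g]$ consist of the cells with
$x$-section $\lambda$ and level $g$. If the letter $a$ of $\lambda$ is small
and $g+g(a)\in G_N$, call $[\wt\lambda,\,g+g(a)]$ its partner. This relation is
symmetric, because $g(\wt a)=-g(a)$.

Pair off as many cells of partner classes as possible, and let $J_x$ exchange
paired cells. In a class that is its own partner, each cell is paired with
itself. Let $J_x$ fix all unpaired cells. Since $E(a)=x\cdot d$, this
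involution preserves $h-x\cdot Q$.

The size of $[\lambda,g]$, divided by $N_1$, tends to $M^\eta_x(\lambda)e^h$.
By \eqref{approx}, the limiting unpaired fraction of a class with a partner is
at most $\kappa\eta$. The levels within one small step of the boundary form a
fraction $O(1/N)$ of $G_N$. Thus the unpaired cells with a small letter have
initial probability at most
\begin{equation}\label{def}
\kappa\eta+O(1/N)+o(1),\qquad N_1\to\infty,
\end{equation}
where the constant in $O(1/N)$ depends only on $X$, $d_*$ and $\eta$.

\emph{Records.} Let $c$ be a paired cell with trees $(A,B)$, and let $J_xc$
have trees $(A_1,B_1)$. The section of $J_xc$ is $(B^x,\wt{a_x(B)},A^-)$, so
$A_1^-=B^x$. The cell $T_xc$ has trees $(B_1,A_1)$. Therefore the step outputs
the letter $a_x(B)$, and the new second tree agrees with $B^x$ to depth $n-1$.

By induction, as long as only paired cells are met, after $j$ steps the second
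tree agrees to depth $n-j$ with the corresponding subtree of the initial $B$.
So the output under $w$ is $B_w$, unless $B_w$ has a letter that is not small
or the orbit meets an unpaired cell with a small letter.

Each $T_x$ is a permutation that changes $h$ by at most $\kappa d_*$. After
$j$ steps, the probability of any set of cells is thus at most
$e^{j\kappa d_*}$ times its initial probability. With \eqref{def}, the output
differs from $B_w$ with probability at most
\[
M\{\text{some increment in $B$ exceeds }d_*-1\}
+n\,e^{n\kappa d_*}\big(\kappa\eta+O(1/N)\big)+o(1).
\]
Choose $d_*$ large, then $\eta$ small, then $N$ large, then $N_1$ large. The
laws of the cell system approach $P$ weakly.

For closed records, round only the readings and define $d$ as the difference
of the rounded values of $Q$. Let the level consist of $h$ alone, with
$g(a)=E(a)$, and put $Q(c)=Q(v(c))$. The rest of the argument is unchanged.

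If there are finitely many letters, no rounding is needed and all letters are
small. The laws of the cell systems then converge in total variation, and
their records stay in a fixed finite set. The uniform bounds in the Lemma give
the last assertion of Theorem \ref{t1}. \qed

\subsection{Markovian models and constant forces}\label{s:mark}

In two important cases the extension can be written down.

First, take any admissible one-step law. Let $k(da)$ be the conditional law of
a letter given its force and initial reading. Draw $v$ from $P$. Grow $B$ from
$v$ and $A$ from $\eps v$, using $k$ independently on every edge. Call the
resulting law $M_0$.

The law of $v$ is invariant under $\eps$, so (B1) holds. A section consists of
a letter with law $P(da)$ and two trees grown independently from $\eps v$ and
$v'$. Reversal exchanges these trees, so (B2) reduces to (F) for one letter.
Thus $M_0$ is a solution, and it extends the Markovian model with kernel $k$.

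Second, let $X$ be a single force, so that trees are just records. Suppose that
$P$ is admissible up to horizon $2n$. Write a record of length $2n$ as
$\wt AB$ and put
\[
M(dA,dB)=e^{E(A)}P(d(\wt AB))=e^{E(B)}P(d(\wt BA)).
\]
The two expressions agree by (F), which proves (B1). Integrating the second
over $A$, with (C) and (F), shows that $B$ has law $P$. Integrating it over
only the last letter of $A$ gives
\[
M_x(d\lambda)=e^{E(A')}P(d(\wt{A'}aB')),\qquad \lambda=(A',a,B').
\]
Now (F), applied to the record $\wt{A'}aB'$, is (B2). By Theorem \ref{t1} we
have proved:

\begin{theorem}\label{t2}
Every admissible model that is Markovian in $V$, with a time-independent
kernel, is mechanical. At a single constant force, every model admissible up
to horizon $2n$ is mechanical up to horizon $n$, whatever its memory.
\end{theorem}

In particular, no bound on constant-force statistics, such as an uncertainty
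relation, can hold for all Hamiltonian systems and be stable under weak limits
unless it already follows from (C) and (F).

\subsection{Absence of further equalities}

Fix a finite set of letters closed under reversal. Let $\mathcal F$ be the
polytope of admissible models that use only these letters, and assume that it
is not empty. Let $\mathcal M\subset\mathcal F$ be the polytope of mechanical
ones. It can be smaller than $\mathcal F$, but it never has lower dimension.

\begin{theorem}\label{t3}
There are $P_0\in\mathcal M$ and $t>0$ such that $(1-t)P_0+tP\in\mathcal M$
for every $P\in\mathcal F$.
\end{theorem}

\begin{proof}
By (C) and (F),
\[
P(uau')\le P(ua)=e^{E(ua)}P(\wt a\wt u)\le e^{E(u)}P(a).
\]
So we may discard the letters that have zero one-step probability throughout
$\mathcal F$. By convexity, some member of $\mathcal F$ is positive on all the
remaining letters. Build $k$, $M_0$ and the Markovian model $P_0$ from its
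one-step law, as in p.\ref{s:mark}. Then $P_0$ is positive on all records made
of these letters.

For $P\in\mathcal F$ put $R(u)=P(u)/P_0(u)$. Conditions (F) and (C) become
\begin{equation}\label{mart}
R(\wt u)=R(u),\qquad \sum_b k(b)R(ub)=R(u)\quad(|u|<n).
\end{equation}
Here and below, $b$ runs over the letters with any one fixed force that can
follow $u$. Define second differences
\begin{gather*}
\Delta(v)=R(v)-1,\qquad \Delta(a)=R(a)-R(v)-R(v')+1,\\
\Delta(aub)=R(aub)-R(au)-R(ub)+R(u),
\end{gather*}
where $v,v'$ are the readings of $a$, and $u$ may have length zero. By
inclusion and exclusion,
\begin{equation}\label{sum}
R(u)=1+\sum_{u'}\Delta(u'),
\end{equation}
summed over all contiguous pieces of $u$, including its single readings. From
\eqref{mart} we get $\Delta(\wt u)=\Delta(u)$ and
\begin{equation}\label{zero}
\sum_bk(b)\Delta(ub)=0\quad(1\le|u|<n),\qquad
\sum_bk(b)\,[\Delta(b)+\Delta(v'_b)]=0,
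\end{equation}
where $v'_b$ is the final reading of $b$.

Reverse all letters of $A$ and join it to $B$ at the root. This gives a
directed figure, whose arrows run from the leaves of $A$ to the leaves of $B$.
For this figure, or any connected part of it containing the root, let
\[
Z=1+\sum\Delta(u),
\]
summed over its directed paths of lengths $0,\dots,n$. Define the signed
measure $M=M_0Z$.

Sum $M$ over the letter on a terminal edge of $B$. The terms of $Z$ that
involve this letter are the paths ending at its final vertex. By \eqref{zero}
their total average vanishes. The same holds for a terminal edge of $A$,
because $\Delta(\wt u)=\Delta(u)$. Removing edges one at a time, we find that
the marginal of $M$ on any such part is the marginal of $M_0$ multiplied by
the $Z$ of that part.

For a single branch of $B$, this marginal is $P_0R=P$, by \eqref{sum}. The
figures of $(A,B)$ and $(B,A)$ are reverses of each other, and so are those of
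$\lambda$ and $\wt\lambda$. Reversal does not change $Z$. Therefore $M$
inherits (B1) and (B2) from $M_0$.

Only positivity may fail. Let $R_*=1/\min_uP_0(u)$, and let $\nu$ be the
number of paths in the whole figure. Since $0\le R\le R_*$, we have
$|\Delta|\le2R_*$ and $|Z-1|\le2\nu R_*$. For $t=1/(2\nu R_*)$ the measure
\[
(1-t)M_0+tM=M_0\,[1+t(Z-1)]
\]
is non-negative. It extends $(1-t)P_0+tP$, and Theorem \ref{t1} applies.
\end{proof}

\begin{corollary}
Let $f_1,\dots,f_j$ be continuous functions of the record, each attached to
its own protocol. Let $\Psi$ be real-analytic on an open convex set containing
all possible values of their averages. Suppose that
\begin{equation}\label{id}
\Psi(\langle f_1\rangle,\dots,\langle f_j\rangle)=0
\end{equation}
for all Hamiltonian systems with bounded $Q$ and $V$. Then \eqref{id} holds
for every admissible model with finitely many letters. Unless the records are
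required to be closed, it holds for every admissible model with bounded
readings and increments.
\end{corollary}

\begin{proof}
By Theorem \ref{t1}, \eqref{id} holds on $\mathcal M$. On the segment
$(1-\tau)P_0+\tau P$ its left side is analytic in $\tau$. By Theorem \ref{t3}
and convexity of $\mathcal M$ it vanishes for $0\le\tau\le t$, and hence at
$\tau=1$. The last assertion is proved in p.\ref{s:round}.
\end{proof}

This covers polynomial relations of any order between moments, cumulants and
values of characteristic functionals, for any number of protocols. Every such
universal relation, known or not, is a consequence of (C) and (F).

\subsection{New restrictions at every horizon}

One might hope to repair the FDR by adding \eqref{quad} and some other
conditions of bounded duration. This is impossible.

\begin{theorem}\label{t4}
Let $X$ contain at least two forces, and let $n\ge2$. There is a model,
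admissible for all times, that is mechanical at horizon $n-1$ and not at
horizon $n$.
\end{theorem}

\begin{proof}
We adapt the Popescu--Rohrlich correlations \cite{pr}. Pick distinct
$x,y\in X$. Let $s(x',x'')=-1$ if $x'=x''=y$, and $s=1$ otherwise. Take
$d\equiv0$ and an even reading $\pm1$. Let $v_0,\dots,v_{n-1}$ be independent
fair signs, and put
\[
v_{j+n}=s(x_{j+1},x_{j+n})\,v_j,\qquad j\ge0 .
\]
The model is causal. These constraints are invariant under reversal, and all
allowed records of a given protocol are equiprobable, so (F) holds. Up to
horizon $n-1$ the readings are independent, and Theorem \ref{t2} applies.

Suppose that $M$ extends the model at horizon $n$ and obeys (B1), (B2). For
$x',x''\in\{x,y\}$ let $\xi_{x'}$ be the final reading of $A_{x'}$. Let
$\zeta_{x''}$ be the final reading of the branch $B_{x\dots xx''}$ of length
$n-1$. By \eqref{cut} with $j=1$, almost surely
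$\xi_{x'}\zeta_{x''}=s(x',x'')$ for all four choices. Multiplying the four
equations gives $1=-1$.
\end{proof}

\section{Conclusion}

Within the setting of p.2.1, the statistical consequences of reversible
Hamiltonian motion from a canonical state are exactly the branched FDR. The
ordinary FDR and causality exhaust the universal analytic equalities. They
exhaust the inequalities too at constant force and in Markovian models.

When the forces are switched and the observed variables have memory, the
ordinary FDR are not enough. A model must then also be consistent with one
microstate answering all protocols. Inequalities \eqref{quad} and
\eqref{mean} are the simplest tests of this, and they need only the energy
measurements already used to test fluctuation theorems.

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{subsection}{0}

\subsection{From cells to a smooth Hamiltonian}\label{s:ham}

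We prove the Lemma. Cells become discs in a phase plane, and a second degree
of freedom serves as a clock. Once per revolution, the force sends each disc
onto its own track. The track leads to the next cell, and $H_0-x\cdot Q$ is
almost constant along it.

\emph{Tracks.} Write $z=(q,p)\in\mathbb R^2$. Choose points $z_c$ at mutual
distances greater than $6$, with $z_{\theta c}=\Theta z_c$. Let $\xi$ be a
smooth radial function, equal to $1$ for $|z|\le2$ and to $0$ for $|z|\ge3$.
Put
\[
L^*(z)=\sum_c\xi(z-z_c)\,(h(c),Q(c)),\qquad V(z)=\sum_c\xi(z-z_c)\,v(c).
\]
Choose $\ell\in\mathbb R^m$ so that the numbers $\ell\cdot x$, $x\in X$, are
distinct and lie in $(-1,1)$. Choose distinct points $y_{c,x}$ with
$y_{J_xc,x}=\Theta y_{c,x}$.

We define smooth paths $\gamma_{c,x}(s)=(q_{c,x}(s),p_{c,x}(s))$ for $s\le0$.
For $s\le-1/2$ let
\[
\gamma_{c,x}(s)=z_c+(0,\,f_1(s)\,\ell\cdot x),
\]
where $0\le f_1\le1$, $f_1=0$ for $s\le-1$, and $f_1=1$ near $-1/2$. At
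$s=-1/2$ all these points are distinct. On $[-1/2,0]$ move them to the points
$y_{c,x}$ without collisions, keeping them at rest near both ends. This is
possible because the space of configurations of distinct labelled points in
the plane is connected. Take $r<1/3$ so that their mutual distances exceed
$6r$ on this interval.

\emph{Functions along the tracks.} Let $\zeta$ be smooth and radial, equal to
$1$ for $|z|\le2r$ and to $0$ for $|z|\ge3r$. Let $f_2(s)$ be smooth, equal to
$0$ near $-1/2$ and to $1/2$ near $0$. Put
\[
l_{c,x}(s)=(1-f_2)\,(h(c),Q(c))+f_2\,(h(J_xc),Q(J_xc)).
\]
We define functions $L=(L_0,L_1)$ and $(K_0,K_1)$ of $(z,s)$, with values in
$\mathbb R\times\mathbb R^m$. For $s\le-1/2$,
\[
L=L^*,\qquad K_0=0,\qquad K_1=f_1'(s)\,\ell\,q\sum_c\xi(z-z_c).
\]
For $-1/2\le s\le0$,
\begin{gather*}
L=L^*+\sum_{c,x}\zeta(z-\gamma_{c,x})\,(l_{c,x}-L^*),\qquad K_1=0,\\
K_0=\sum_{c,x}\zeta(z-\gamma_{c,x})\,(p\,q_{c,x}'-q\,p_{c,x}').
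\end{gather*}
Near $s=-1/2$ both definitions give $L=L^*$ and $K=0$. Finally, let
\[
U(z,s)=\prod_{c,x}\psi(|z-\gamma_{c,x}(s)|^2),
\]
where $\psi(t)$ is smooth, vanishes on $[0,r^2]$, is positive beyond, and
equals $t$ for large $t$.

For $s\le-1$, and also near $s=0$, we have $K=0$, while $L$ and $U$ are
independent of $s$ and even in $p$. Near $s=0$ the evenness follows from
$y_{J_xc,x}=\Theta y_{c,x}$ and $l_{J_xc,x}(0)=l_{c,x}(0)$. So all the
functions extend smoothly to $s>0$ by the rule $f(z,s)=f(\Theta z,-s)$, and
they coincide for $s\ge1$ and $s\le-1$. Extend the paths by
$\gamma_{c,x}(s)=\Theta\gamma_{J_xc,x}(-s)$. Then
\[
\gamma_{c,x}(-1)=z_c,\qquad \gamma_{c,x}(1)=z_{T_xc}.
\]
In the tube $|z-\gamma_{c,x}(s)|<r$, three properties hold:
\begin{enumerate}
\item $U=0$;
\item $L_0-x\cdot L_1$ equals the constant $h(c)-x\cdot Q(c)$;
\item the Hamiltonian vector field of $K_0-x\cdot K_1$ in the plane equals
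$\gamma_{c,x}'(s)$.
\end{enumerate}
For $s\le0$ they are read off the formulas, using that $J_x$ preserves
$h-x\cdot Q$. For $s>0$ they follow by reflection.

\emph{The Hamiltonian.} Take a small $\delta>0$ and a large $\Lambda$. The
canonical variables are
\[
(q_1,p_1)=\delta^{3/2}z,\qquad
(q_2,p_2)=\sqrt{2I}\,(\cos\varphi,-\sin\varphi),\quad-\pi<\varphi\le\pi .
\]
Momentum reversal maps $(z,I,\varphi)$ to $(\Theta z,I,-\varphi)$. Let
$0\le\chi(I)\le1$ be smooth, equal to $0$ for $I\le\delta/2$ and to $1$ for
$I\ge\delta$. For each function above put
\[
\hat f=\chi(I)\,f(z,\varphi/\delta)+(1-\chi(I))\,f(z,-1).
\]
This is smooth on $\mathbb R^4$ and even in the momenta. Define
\[
H_0=2\pi I+\hat L_0+\Lambda\hat U+2\pi\delta^2\hat K_0,\qquad
Q=\hat L_1+2\pi\delta^2\hat K_1 .
\]
The functions $Q$ and $V$ are bounded uniformly in $\delta\le1$ and $\Lambda$.
The energy $H_0-x\cdot Q$ tends to infinity at infinity, so the flows are
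complete. For closed records, replace the corresponding components of $V$ by
this $Q$.

\emph{Motion.} Call a state \emph{good} if $I>2\delta$, $|\varphi|>\delta$ and
$|z-z_c|<r$ for some $c$. At such a state $Q=Q(c)$ and $V=v(c)$.

Apply the force $x$. While $I>\delta$ we have $\dot\varphi=2\pi$. Outside the
window $|\varphi|\le\delta$, both $z$ and $I$ are at rest. Inside it,
$s=\varphi/\delta$ advances at the rate $2\pi/\delta$. The Poisson bracket of
the components of $z$ is $\delta^{-3}$, so properties (1)--(3) give
$dz/ds=\gamma'_{c,x}(s)$. Thus $z-\gamma_{c,x}(s)$ stays constant.

Conservation of energy, with (1) and (2), shows that
$I+\delta^2(K_0-x\cdot K_1)$ is constant. Since $K$ is bounded, $I$ stays above
$\delta$ when $\delta$ is small, and it regains its value after the window. In
unit time the clock crosses the window once and returns to its initial phase.
Hence a good state of the cell $c$ goes exactly to a good state of the cell
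$T_xc$.

\emph{Initial law.} As $\Lambda\to\infty$, dominated convergence shows that
the canonical law tends in total variation to the normalized restriction of
\[
\exp(-2\pi I-\hat L_0-2\pi\delta^2\hat K_0)\,dz\,dI\,d\varphi
\]
to the set $\hat U=0$. The area of each $z$-slice of this set, and the
functions $\hat L_0,\hat K_0$, are bounded uniformly in $\delta$. So the
region where $I\le2\delta$ or $|\varphi|\le\delta$ has probability
$O(\delta)$. The rest is the good set, up to a null set. On it the cell $c$
has weight proportional to $e^{-h(c)}$. Letting first $\Lambda\to\infty$ and
then $\delta\to0$ proves the Lemma. \qed

\subsection{Rounding that preserves the FDR}\label{s:round}

To finish the Corollary, we approximate a bounded admissible model by
admissible models with finitely many letters. The device is known from privacy
accounting \cite{dots}.

Round the readings toward zero to $\eta\mathbb Z$. Round each component $d$ of
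each increment independently to one of its two neighbours $d'$ in
$\eta\mathbb Z$. Choose the probabilities $r(d'|d)$ so that
\[
\sum_{d'}r(d'|d)\,e^{-xd'}=e^{-xd},
\]
where $x$ is the corresponding component of the force. If $x=0$, preserve the
mean instead.

The numbers $r(d'|d)e^{-x(d'-d)}$ sum to one, and they satisfy the defining
condition for rounding $-d$ to $-d'$. By uniqueness,
\[
r(-d'|-d)=r(d'|d)\,e^{-x(d'-d)} .
\]
Multiplying over components and steps shows that the rounded model satisfies
(F). It also satisfies (C), since the rounding acts on each step separately.
As $\eta\to0$ the averages of continuous functions converge, and \eqref{id}
passes to the limit.

\subsection{On the limits of the results}

1. Theorems \ref{t1}--\ref{t4} concern classical systems with time-even
forces, a canonical initial state at one temperature, and finitely many force
values and observation times. Quantum systems, positional parameters and
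quasi-equilibrium initial states are not treated.

2. The Hamiltonians of p.\ref{s:ham} belong to the bilinear class of
\cite{bk13}, but they are not sums of kinetic and potential energy. The
restrictions found here apply to every narrower class. Such a class may obey
additional ones.

3. For finitely many letters, Theorem \ref{t1} determines all the missing
inequalities as the facets of an explicitly defined polytope. Its size grows
very fast with $n$, and we have not listed the facets.

\end{document}
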